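\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\p}{\partial}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Confdim}{\operatorname{Confdim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\Sh}{\operatorname{Sh}}

\title{Conformal dimension bounds for large-type Coxeter groups\\ without round trees}
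\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Field, Gupta, Lyman and Stark bounded the conformal dimension of the Bowditch boundary of a Coxeter group whose defining graph is complete with all labels at least three. We give short proofs of both of their bounds, with better constants. The lower bound comes from applying H\"older's inequality, one polygon at a time, to a function with a mean value property. No round tree or family of curves is needed. The upper bound, which no longer depends on the labels, comes from a $\CAT(-1)$ model with a single vertex link to check.
\end{abstract}

\section{Introduction}\label{sec:intro}

Pansu's conformal dimension \cite{Pansu} measures how far the Hausdorff dimension of a metric space can be lowered by a quasisymmetric change of metric. Applied to boundaries, it can distinguish groups that topology does not. A lower bound has to hold for all these metrics at once. The usual way to get one is to find a Cantor set of curves in the boundary, by embedding one of Gromov's round trees in the group; see \cite{Bourdon95,Mackay,CDSS} and the survey \cite{Stark}.

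Let $\cW$ be the family of Coxeter groups whose defining graph is a complete graph on $m\geq4$ vertices with all edge labels at least three, and write $M$ for the largest label. A group $W\in\cW$ is hyperbolic relative to the collection $\cP$ of its standard $(3,3,3)$ triangle subgroups. Field--Gupta--Lyman--Stark \cite[Theorem A]{FGLS} used round trees to prove that, for $m\geq 11$,
\begin{equation}\label{eq:FGLS}
\Confdim\bigl(\p(W,\cP)\bigr)\geq 1+\frac{\log\lfloor (m-5)/3\rfloor}{\log(2M-1)}.
\end{equation}
Our main purpose is to give a direct proof of the following inequality. It implies \eqref{eq:FGLS}, since $2\sqrt2<3$, and it also covers $6\leq m\leq 10$.

\begin{thmAlph}\label{thm:A} (Theorem~\ref{thm:lower}.)
If $W\in\cW$ has $m\geq 6$ generators, then
\[
\Confdim\bigl(\p(W,\cP)\bigr)\geq 1+\frac{\log\bigl((m-3)/(2\sqrt2)\bigr)}{\log(2M-2)}.
\]
\end{thmAlph}

Here is the idea. Extend a Lipschitz function on the boundary to a function $F$ on $W$ such that $F(u)$ is the average of $F$ over at least $m-3$ neighbors of $u$ that are farther from the identity. The increment of $F$ along an edge $\{u,ut\}$ is then an average of differences $F(uy)-F(ut)$. Each difference is a sum of at most $2M-2$ increments, found by going around the far side of the polygon through $ut$, $u$ and $uy$. For the exponent $p$ in Theorem~\ref{thm:A}, H\"older's inequality shows that a weighted sum of $p$th powers of increments cannot decrease as edges are pushed outward in this way. We stop pushing at the scale of a given cover of the boundary, and obtain a lower bound for Hausdorff measure.

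The polygons never have to be assembled into a complex. This removes the inductive construction of the round tree in \cite{FGLS}, the proofs that it is convex and hyperbolic, and the appeal to Mackay's theorem on its conformal dimension.

The upper bounds of \cite[Theorem B]{FGLS} are $23+12\log m$ for $M=3$ and $13+12\log m+19\log M$ for $M\geq4$. Both follow from the next statement.

\begin{thmAlph}\label{thm:B} (Theorem~\ref{thm:upper}.)
If $W\in\cW$ has $m$ generators, then $\Confdim\bigl(\p(W,\cP)\bigr)\leq 22+12\log m$.
\end{thmAlph}

As in \cite{FGLS}, the upper bound is obtained by counting orbit points in a $\CAT(-1)$ model. The existence of such a model is \cite[Theorem C]{FGLS}, and we reprove it.

\begin{thmAlph}\label{thm:C} (Theorem~\ref{thm:model}.)
For $W\in\cW$, the pair $(W,\cP)$ acts geometrically finitely on a proper $\CAT(-1)$ space that is equivariantly quasi-isometric to its cusped Cayley graph.
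\end{thmAlph}

Our model is the Davis--Moussong complex, made of regular hyperbolic polygons with short sides, with one convex polyhedron glued to each flat. It takes the place of the truncated blocks and caps of \cite{FGLS}.

\paragraph{Earlier work.}
No result of \cite{FGLS} is used below, but two ideas are taken from that paper: forbidding triples of generators in order to leave flats, and getting an explicit visual parameter from a $\CAT(-1)$ model. Averaging followed by H\"older's inequality is the mechanism of the curve-family arguments of Pansu and Bourdon \cite{Pansu,Bourdon95}, and our stopping argument is a form of the mass distribution principle. Bourdon--Kleiner \cite{BK} proved estimates of the same shape as Theorem~\ref{thm:A} for $\ell_p$-cohomology exponents of certain polygonal complexes. For random groups, spectral methods also give lower bounds without round trees \cite{DM}. The model in Theorem~\ref{thm:C} extends Moussong's construction for hyperbolic Coxeter groups \cite{Moussong}, and rests on his criterion for links.

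\paragraph{Applications.}
In \cite{FGLS}, the bound \eqref{eq:FGLS} is used to produce infinitely many quasi-isometry classes, both in $\cW$ and among hyperbolic groups with Pontryagin sphere boundary, and a dense set of conformal dimensions. Those deductions use the inequality rather than the round trees, so they apply unchanged.

\paragraph{Outline.}
Section~\ref{sec:prelim} lists the standard facts we use and proves a lemma on descents. Theorem~\ref{thm:A} is proved in Section~\ref{sec:lower}. Sections~\ref{sec:model} and~\ref{sec:upper}, which are independent of Section~\ref{sec:lower}, prove Theorems~\ref{thm:C} and~\ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

Fix $W\in\cW$, with standard generating set $S$ and labels $m_{st}$. We identify $W$ with the vertex set of its Cayley graph, and write $d_W$ for the word metric and $|w|=d_W(1,w)$. For $J\subset S$ let $W_J=\langle J\rangle$. A \emph{flat triple} is a three-element set $J\subset S$ whose three labels equal $3$. A \emph{flat} is a coset $wW_J$ with $J$ a flat triple. Thus $\cP=\{W_J: J\text{ a flat triple}\}$.

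\subsection{Metrics on the boundary}

A metric on the boundary of a proper geodesic hyperbolic space is \emph{visual with parameter $a>1$} if it is comparable to $a^{-(\xi,\zeta)_o}$, where $(\xi,\zeta)_o$ is the Gromov product at a basepoint. A metric $d'$ is \emph{quasisymmetric} to $d$ if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
\[
d(x,y)\leq t\,d(x,z)\quad\Longrightarrow\quad d'(x,y)\leq\eta(t)\,d'(x,z).
\]
The \emph{conformal dimension} is the infimum of the Hausdorff dimensions of such metrics $d'$.

We use three standard facts. A quasi-geodesic ray in a proper hyperbolic space has an endpoint, and stays within a distance, controlled by its constants, of any geodesic ray with the same origin and endpoint (the Morse lemma \cite[III.H.1.7 and III.H.3]{BH}). A quasi-isometry between such spaces induces a quasisymmetry between visual metrics \cite[Theorem 5.2.17]{BS}. On the boundary of a proper $\CAT(-1)$ space, $e^{-(\xi,\zeta)_o}$ is a metric \cite[Theorem 2.5.1]{BourdonFlot}.

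\subsection{The Bowditch boundary}

The \emph{cusped Cayley graph} $X$ of \cite{GM} is obtained from the Cayley graph by attaching a combinatorial horoball to each flat $R$. This horoball has vertices $(v,k)\in R\times\mathbb{Z}_{\geq0}$, with $(v,0)=v$. Edges join $(v,k)$ to $(v,k+1)$, and to $(v',k)$ whenever $0<d_W(v,v')\leq2^k$.

The graph $X$ is locally finite and hyperbolic. Hyperbolicity is known \cite{Caprace}, and also follows from Theorem~\ref{thm:model}. The \emph{Bowditch boundary} is $Z=\p(W,\cP)=\p X$. The action of $W$ on $Z$ is geometrically finite, and its maximal parabolic subgroups are the conjugates of members of $\cP$ \cite{GM,Hruska}. As the limit set of a non-elementary convergence group, $Z$ is compact and has no isolated points. Fix a visual metric $d$ on $Z$, with basepoint $1$ and parameter $a$.

\subsection{Coxeter groups and the Davis--Moussong complex}

The \emph{descent set} of $w$ is $D(w)=\{s\in S:|ws|<|w|\}$. The following facts hold in every Coxeter group; see \cite[Chapter 4]{Davis} and \cite[Chapters 2, 3 and 5]{AB}.

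\begin{enumerate}
\item[(C1)] Each coset $R=wW_J$ contains every geodesic between two of its elements. For each $x\in W$ there is $\pi_R(x)\in R$ with $d_W(x,v)=d_W(x,\pi_R(x))+d_W(\pi_R(x),v)$ for all $v\in R$.
\item[(C2)] An edge $\{w,ws\}$ divides $W$ into two \emph{halfspaces}, according to which endpoint is nearer. This partition is a \emph{wall}. Each edge crosses only its own wall, and a path is geodesic if and only if it crosses no wall twice. So halfspaces are convex, and $d_W$ counts separating walls.
\item[(C3)] The subgroup generated by $D(w)$ is finite.
\end{enumerate}

In our groups any three generators generate an infinite subgroup, so $|D(w)|\leq2$. A wall \emph{cuts} $R$ if it separates two elements of $R$. By (C1) and (C2), such a wall never separates $x$ from $\pi_R(x)$. In particular $\pi_R$ is $1$-Lipschitz.

For $s\neq t$ the coset $wW_{\{s,t\}}$ is a cycle of length $2m_{st}$, which we call a \emph{polygon}. By (C1), word length increases along both of its sides, from a \emph{bottom} vertex to the opposite \emph{top} vertex. The bottom has neither of $s,t$ as a descent, the top has both, and the other vertices have exactly one of them. Filling each polygon with a disk gives the \emph{Davis--Moussong complex}, which is simply connected.

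The \emph{depth} of $w$ in $J$ is $\dep_J(w)=d_W(\pi_{wW_J}(1),w)$. It is positive exactly when $D(w)$ meets $J$. For $s\in J$, passing from $w$ to $ws$ changes the depth and the word length by the same amount.

\begin{lemma}\label{lem:descents}
Let $w\in W$.
\begin{enumerate}
\item If $D(w)=\{s,t\}$ with $s\neq t$, then $D(ws)=\{t\}$.
\item If $\dep_J(w)\geq2$, then $D(w)\subset J$.
\item At most one flat triple $J$ satisfies $\dep_J(w)\geq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a counterexample $w$ of least length. Since $w$ is the top of an $\{s,t\}$-polygon and $m_{st}\geq3$, we have $t\in D(ws)$ and $s\in D(wst)$. So $D(ws)=\{r,t\}$ for some $r\neq s,t$. Then $ws$ is the top of an $\{r,t\}$-polygon, and so $r\in D(wst)$. Now $ws$ and $wst$ both have two descents, and $ws$ is a shorter counterexample.

(2) Choose $s\in D(w)\cap J$. Then $ws$ still has a descent in $J$. If $w$ had a descent $t\notin J$, part (1) would give $D(ws)=\{t\}$, a contradiction.

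(3) Suppose that distinct flat triples $J$ and $J'$ both do. Take four length-decreasing steps from $w$. By (2), each step has its label in $J\cap J'$ and lowers both depths by one. This gives an element of length four in $W_{J\cap J'}$, whose elements have length at most three.
\end{proof}

\section{Lower bounds on the conformal dimension}\label{sec:lower}

In this section $m\geq6$. We define $p>1$ by
\begin{equation}\label{eq:p}
(2M-2)^{p-1}=\frac{m-3}{2\sqrt2},
\end{equation}
and we put $L=3M+2$.

\subsection{Thin geodesics}

A geodesic in the Cayley graph is \emph{thin} if no subpath with more than $L$ edges has all its labels in one flat triple.

\begin{lemma}\label{lem:thin}
If $x$ and $y$ are joined by a thin geodesic, then $d_X(x,y)\geq d_W(x,y)/(L+8)$.
\end{lemma}

\begin{proof}
Let $R$ be a flat with triple $J$, and write $\pi=\pi_R$. First consider a geodesic $w_0,\dots,w_n$ that misses $R$. Fix $i$, put $v=\pi(w_i)$, and let $\{v,vt\}$ be the first edge of a geodesic from $v$ to $w_i$. Then $t\notin J$. The halfspace on the $vt$ side of this edge contains $w_i$. Its complement is convex, so it also contains some $w\in\{w_0,w_n\}$. This says that $t\in D(w^{-1}v)$, so Lemma~\ref{lem:descents}(2) gives
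\[
d_W(\pi(w),v)=\dep_J(w^{-1}v)\leq1.
\]
Thus every $\pi(w_i)$ is within $1$ of $\pi(w_0)$ or $\pi(w_n)$. Consecutive projections are at most $1$ apart, so $d_W(\pi(w_0),\pi(w_n))\leq3$.

A thin geodesic from $x$ to $y$ meets $R$, if at all, in a subpath of length at most $L$. Hence $d_W(\pi(x),\pi(y))\leq3+1+L+1+3$. So at most $L+8$ of the walls separating $x$ from $y$ cut $R$.

Now take any edge path in $X$ from $x$ to $y$ and list its visits to $W$. Two consecutive visits are adjacent or lie in a common flat, so at most $L+8$ of the $d_W(x,y)$ walls separating $x$ from $y$ can separate them. Each of these walls separates some consecutive pair.
\end{proof}

Thin rays are therefore uniform quasi-geodesics in $X$. For $u\in W$, let the \emph{shadow} $\Sh(u)\subset Z$ be the set of endpoints of thin rays from $1$ that pass through $u$. Put $r(u)=a^{-d_X(1,u)}$.

\begin{lemma}\label{lem:shadow}
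There are constants $C$ and $N$ with the following properties.
\begin{enumerate}
\item $\diam\Sh(u)\leq C\,r(u)$ for all $u\in W$.
\item If $\xi\in Z$ and $0<r\leq1$, then at most $N$ elements $u$ satisfy $a^{-M}r\leq r(u)\leq r$ and have a shadow that meets the closed ball $B(\xi,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Morse lemma, a geodesic ray of $X$ from $1$ to a point of $\Sh(u)$ passes uniformly close to $u$. This gives (1). Geodesic rays from $1$ to points of $B(\xi,r)$ are uniformly close to each other at time $\log_a(1/r)$. So the elements in (2) form a subset of $W$ of uniformly bounded $d_X$-diameter. Since $X$ is locally finite and $W$ acts transitively on itself, such subsets have bounded size.
\end{proof}

\subsection{Descendants of an edge}

Lemma~\ref{lem:descents}(3) allows the following definition.

\begin{defn}
The set of \emph{allowed letters} at $u\in W$ is
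\[
A(u)=\begin{cases}S\setminus J&\text{if $J$ is a flat triple with }\dep_J(u)\geq5,\\ S\setminus D(u)&\text{if there is no such triple.}\end{cases}
\]
A path is \emph{admissible} if each of its steps goes from some $u$ to $uy$ with $y\in A(u)$.
\end{defn}

We have $|A(u)|\geq m-3$, and $A(u)$ contains no descent of $u$ by Lemma~\ref{lem:descents}(2). So admissible paths are geodesics. They are thin, because after five consecutive letters from a flat triple the next letter lies outside it.

\begin{defn}
Write an edge as $e=\{u,ut\}$ with $|ut|>|u|$, and call $u$ its \emph{base}. For each $y\in A(u)\setminus\{t\}$, the polygon $uW_{\{t,y\}}$ has bottom $u$. The \emph{children} of $e$ are the edges of these polygons that do not contain $u$, and $e$ is a \emph{parent} of each of them. A \emph{chain} is a sequence $e_0,\dots,e_n$ in which each edge is a child of the previous one. We then call $e_n$ a \emph{descendant} of $e_0$, allowing $n=0$.

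Let $Z(e)\subset Z$ be the set of endpoints of admissible rays that start at a vertex of a descendant of $e$.
\end{defn}

The polygons in this definition meet pairwise only in $e$, and each contributes at most $2M-2$ children. The sets $Z(e)$ are nonempty and decrease along chains.

\begin{lemma}\label{lem:chain}
Suppose that $e_0$ lies on an admissible ray from $1$. If $e$ is a descendant of $e_0$ with base $u$, then $Z(e)\subset\Sh(u)$.
\end{lemma}

\begin{proof}
Let $e_0,\dots,e_n$ be a chain containing $e$. Let $u_i$ be the base of $e_i$, and let $y_i\in A(u_i)$ be the letter used to pass from $e_i$ to $e_{i+1}$. Form a ray as follows. Go from $1$ to $u_0$ admissibly, climb from each $u_i$ to $u_{i+1}$ along a side of their polygon, cross $e_n$ if desired, and continue along any admissible ray. Word length increases at each step, so this is a geodesic through $u$. Every point of $Z(e)$ is the endpoint of such a ray, so it suffices to show that the ray is thin.

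The climb from $u_i$ to $u_{i+1}$ has between $1$ and $M-1$ edges. If it does not use the letter $y_i$, then it is the single edge $e_i$, and $e_{i+1}$ has label $y_i$. The next climb then begins with $y_i$ or $y_{i+1}$. In all cases the path from $u_i$ to $u_{i+2}$ uses $y_i$ or $y_{i+1}$.

Take a subpath with labels in a flat triple $J$ and discard its first five edges. Every remaining vertex $v$ has $A(v)=S\setminus J$. So what remains contains no admissible step and, by the last paragraph, no three consecutive bases. Its length is therefore at most $3(M-1)=L-5$.
\end{proof}

\subsection{The energy inequality}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:energy}
Suppose that $F\colon W\to\R$ satisfies
\begin{equation}\label{eq:mean}
F(u)=\frac1{|A(u)|}\sum_{y\in A(u)}F(uy)\qquad\text{for all }u\in W.
\end{equation}
For an edge $e=\{u,ut\}$ put $\nabla(e)=|F(u)-F(ut)|$. Fix an edge $e_0$ and an integer $n$, and let $\cE$ be a finite set of edges that contains a term of every chain $e_0,\dots,e_n$. Then
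\[
\nabla(e_0)^p\leq\sqrt2\sum_{e\in\cE}\nabla(e)^p.
\]
\end{lemma}

\begin{proof}
Let $e=\{u,ut\}$ have base $u$. By \eqref{eq:mean}, $F(u)-F(ut)$ is the average of $F(uy)-F(ut)$ over $y\in A(u)$. The term $y=t$, if present, is zero. For $y\neq t$, the children of $e$ in $uW_{\{t,y\}}$ form a path from $uy$ to $ut$ with at most $2M-2$ edges. Apply H\"older's inequality to the average and then to each path. By \eqref{eq:p} we get
\begin{equation}\label{eq:local}
\nabla(e)^p\leq\frac{(2M-2)^{p-1}}{m-3}\sum_{e'\text{ child of }e}\nabla(e')^p=\frac1{2\sqrt2}\sum_{e'\text{ child of }e}\nabla(e')^p.
\end{equation}

An edge can have several parents, which we account for with weights. Put $\omega(e)=\sqrt2$ if the base of $e$ has two descents, and $\omega(e)=1$ otherwise. We claim that every edge $e'$ satisfies
\begin{equation}\label{eq:parents}
\sum_{e\text{ parent of }e'}\omega(e)\leq2\sqrt2\,\omega(e').
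\end{equation}
Let $e'=\{v,vz\}$ have base $v$. A parent of $e'$ is one of the two bottom edges of a polygon that contains $e'$ and whose bottom is not $v$. Such a polygon is $vW_{\{z,s\}}$ with $s\in D(v)$. If $|D(v)|\leq1$, there are at most two parents, and \eqref{eq:parents} follows. If $D(v)=\{s,s'\}$, then $D(vs)=\{s'\}$ by Lemma~\ref{lem:descents}(1). So the bottom of $vW_{\{z,s\}}$ is $vs$, which has only one descent, and likewise for $s'$. There are then at most four parents, each of weight $1$, and $4=2\sqrt2\,\omega(e')$. This proves the claim.

We may assume $e_0\notin\cE$. Let $\cR$ be the set of last terms of chains from $e_0$ that avoid $\cE$. It is finite and contains $e_0$, and all children of its members lie in $(\cR\setminus\{e_0\})\cup\cE$. Multiply \eqref{eq:local} by $\omega(e)$, sum over $\cR$, and use \eqref{eq:parents}:
\[
\sum_{e\in\cR}\omega(e)\nabla(e)^p\leq\sum_{e\in\cR\setminus\{e_0\}}\omega(e)\nabla(e)^p+\sum_{e\in\cE}\omega(e)\nabla(e)^p.
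\]
Cancel the common terms and recall that $1\leq\omega\leq\sqrt2$.
\end{proof}

\subsection{Lower bound computation}

\begin{thm}\label{thm:lower}
Every metric $d'$ on $Z$ that is quasisymmetric to $d$ has positive $p$-dimensional Hausdorff measure. Hence $\Confdim(Z)\geq p$.
\end{thm}

\begin{proof}
Write $\diam'$ for diameter in $d'$, and let $\eta$ be the distortion function of $d'$.

\smallskip\noindent\emph{Step 1: the function $F$.}
Every element has at least three admissible successors and at most two predecessors. So at least $(3/2)^n$ elements of length $n$ lie on admissible rays from $1$. If all these rays had the same endpoint, Lemma~\ref{lem:shadow}(2) with $r=1,a^{-1},\dots,a^{-n}$ would bound this number by $N(n+1)$. Hence two admissible rays from $1$ have distinct endpoints $\xi$ and $\zeta$.

Run a random admissible ray from $u\in W$, choosing each letter uniformly among the allowed ones. Its endpoint $\xi_u$ depends continuously on the ray, by Lemma~\ref{lem:thin}. Let $F(u)$ be the expected value of $d'(\xi,\xi_u)$. Conditioning on the first step gives \eqref{eq:mean}. The values of $F$ at the two ends of an edge $e$ are averages of a $1$-Lipschitz function over $Z(e)$, so
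\begin{equation}\label{eq:osc}
\nabla(e)\leq\diam'Z(e).
\end{equation}
If $u$ lies on an admissible ray from $1$, then $\xi_u\in\Sh(u)$. So by Lemma~\ref{lem:shadow}(1), $F$ tends to $0$ along the ray to $\xi$, and to $d'(\xi,\zeta)>0$ along the ray to $\zeta$. Some edge $e_0$ on one of these rays therefore has $\nabla(e_0)>0$. Let $u_0$ be its base.

\smallskip\noindent\emph{Step 2: stopping at a cover.}
Let $\{U_i\}$ be a finite cover of $Z$ by nonempty open sets, whose $d$-diameters $r_i$ are at most $r(u_0)$. Each $r_i$ is positive, as $Z$ has no isolated points. Let $\cE_i$ be the set of descendants $e$ of $e_0$ such that $Z(e)$ meets $U_i$ and the base $u$ of $e$ satisfies
\[
a^{-M}r_i\leq r(u)\leq r_i.
\]
By Lemmas~\ref{lem:chain} and~\ref{lem:shadow}(2), $|\cE_i|\leq mN$.

Consider a chain $e_0,\dots,e_n$ with bases $u_0,\dots,u_n$, and choose $i$ so that $U_i$ meets $Z(e_n)$. Then $U_i$ meets every $Z(e_j)$. By Lemma~\ref{lem:thin}, $r(u_n)\leq\min_k r_k$ once $n$ is large enough, independently of the chain. Since $r(u_0)\geq r_i$ and $r(u_{j+1})\geq a^{-M}r(u_j)$, the first $j$ with $r(u_j)\leq r_i$ gives $e_j\in\cE_i$. So Lemma~\ref{lem:energy} applies to $\cE=\bigcup_i\cE_i$.

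\smallskip\noindent\emph{Step 3: comparing diameters.}
Let $e\in\cE_i$. Choose $x\in Z(e)\cap U_i$, and then $x'\in U_i$ with $d(x,x')\geq r_i/3$. Every $z\in Z(e)$ satisfies $d(x,z)\leq Cr_i\leq3C\,d(x,x')$, and hence $d'(x,z)\leq\eta(3C)\diam'U_i$. Together with \eqref{eq:osc} and Lemma~\ref{lem:energy}, this gives
\[
0<\nabla(e_0)^p\leq\sqrt2\,mN\,\bigl(2\eta(3C)\bigr)^p\sum_i(\diam'U_i)^p.
\]
The constants do not depend on the cover. Since $Z$ is compact, finite open covers suffice to compute Hausdorff measure, and the theorem follows.
\end{proof}

\section{A \texorpdfstring{$\CAT(-1)$}{CAT(-1)} model space}\label{sec:model}

\subsection{The space \texorpdfstring{$Y$}{Y}}

Define $\ell>0$ by $\sinh^2(\ell/2)=1/22$. A regular hyperbolic $2n$-gon of side $\ell$ has circumradius $c_n$ and interior angle $\phi_n$ given by
\begin{equation}\label{eq:trig}
\sinh c_n\,\sin\frac\pi{2n}=\sinh\frac\ell2,\qquad\cosh\frac\ell2\,\sin\frac{\phi_n}2=\cos\frac\pi{2n}.
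\end{equation}
So $\cos\phi_n=\bigl(1-22\cos(\pi/n)\bigr)/23$, and in particular
\begin{equation}\label{eq:angles}
\cos\phi_3=-\frac{10}{23},\qquad\cos\phi_n<-\frac{14.5}{23}\quad\text{for }n\geq4.
\end{equation}

\begin{construction}
Use coordinates $(x,h)\in\R^2\times(0,\infty)$ on the upper half-space. For two points at height $1$, the hyperbolic distance $\lambda$ and the Euclidean distance $t$ are related by
\begin{equation}\label{eq:horo}
2\sinh(\lambda/2)=t.
\end{equation}
Tile the plane $h=1$ by regular Euclidean hexagons of side $b=2\sinh(\ell/2)$. The vertices of a tile lie on a hemisphere of radius $\sqrt{1+b^2}$, centered at height $0$ below the center of the tile. Let $\cC$ be the set of points on or above all these hemispheres.

The highest hemisphere over a tile is its own. So $\cC$ is a convex polyhedron with one face over each tile, and that face is a regular hyperbolic hexagon of side $\ell$. We have $\{h\geq2\}\subset\cC\subset\{h\geq1\}$. The $(3,3,3)$ triangle group acts on $\cC$, by reflections in the vertical planes that bisect its edges.

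Make each $2$-cell of the Davis--Moussong complex a regular hyperbolic polygon of side $\ell$. The hexagons of a flat then form a copy of $\p\cC$. Glue in a copy of $\cC$ there, and call it a \emph{cusp}. Let $Y$ be the resulting length space. Its \emph{cells} are the vertices, edges, polygons and cusps. The group $W$ acts on $Y$ by isometries, and the vertex set of $Y$ is $W$.
\end{construction}

\subsection{The link condition}

We use Moussong's criterion.

\begin{lemma}[\cite{Moussong}; {\cite[Lemma I.7.4]{Davis}}]\label{lem:moussong}
Let $\Lambda$ be a finite piecewise spherical simplicial complex whose edge lengths $\theta_{st}$ are all at least $\pi/2$, and put $\theta_{ss}=0$. Suppose that a set $T$ of pairwise adjacent vertices spans a simplex whenever $(\cos\theta_{st})_{s,t\in T}$ is positive definite. Then $\Lambda$ is $\CAT(1)$.
\end{lemma}

\begin{thm}\label{thm:model}
The space $Y$ is proper, $\CAT(-1)$, and equivariantly quasi-isometric to $X$. The pair $(W,\cP)$ acts on it geometrically finitely.
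\end{thm}

\begin{proof}
The link of any vertex is the complete graph on $S$, with edge lengths $\phi_{m_{st}}>\pi/2$, together with a spherical triangle for each flat triple. A set of vertices that spans no simplex contains a triple that is not flat, or contains four vertices. By \eqref{eq:angles}, the entries of the corresponding cosine matrix have sum at most
\[
3-\frac{2(10+10+14.5)}{23}=0\qquad\text{or}\qquad4-\frac{12\cdot10}{23}<0,
\]
respectively. So the matrix is not positive definite, and the link is $\CAT(1)$ by Lemma~\ref{lem:moussong}.

The hyperbolic cone on a $\CAT(1)$ space is $\CAT(-1)$ \cite[II.3.14]{BH}, so $Y$ is $\CAT(-1)$ near its vertices. Any other point has a neighborhood isometric to a neighborhood of a point of the same open cell close to a vertex. Thus $Y$ is locally $\CAT(-1)$. It is locally compact, and $W$ acts cocompactly outside the horoballs $\{h>8\}$ of the cusps. So $Y$ is complete, and hence proper. It is simply connected, because it is obtained from a simply connected complex by attaching convex sets along planes. By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, $Y$ is $\CAT(-1)$.

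The comparison with $X$ is the usual one between combinatorial and hyperbolic horoballs. Let $\Phi$ be the identity on $W$, and let it send a horoball vertex $(v,k)$ to the point at height $2^k$ above $v$ in the corresponding cusp. This map is equivariant and sends adjacent vertices a bounded distance apart. In the other direction, let $\Psi$ send a point of the $2$-skeleton to a nearest vertex. Let it send an interior point $(x,h)$ of a cusp to $(v,\lfloor\log_2h\rfloor)$, where $v$ is a vertex horizontally nearest to $x$.

Points at distance at most $1$ in $Y$ have $\Psi$-images a bounded distance apart. Indeed, if one of them has height $h>8$ in a cusp, then both lie in that cusp, at comparable heights and at horizontal distance $O(h)$. Otherwise the claim follows from cocompactness and properness. Both spaces are geodesic, so $\Phi$ and $\Psi$ are coarsely Lipschitz. Since $\Psi\Phi$ and $\Phi\Psi$ move points a bounded distance, $\Phi$ is a quasi-isometry. It follows that $X$ is hyperbolic and that $\p Y$ is equivariantly homeomorphic to $Z$, on which the action is geometrically finite.
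\end{proof}

\section{Upper bounds on the conformal dimension}\label{sec:upper}

Let $V$ be the set of vertices $v\neq1$ of $Y$ that share a cell with $1$. For $v\in V$, let $\lambda(v)$ be the hyperbolic distance from $1$ to $v$ within such a cell. Faces of cells are convex, so the choice of cell does not matter.

\subsection{Shortening an orbit point}

\begin{lemma}\label{lem:shorten}
Every $w\neq1$ can be written as $w=w'v$ with $v\in V$ and
\[
d_Y(1,w)\geq d_Y(1,w')+\tfrac14\lambda(v).
\]
\end{lemma}

\begin{proof}
The geodesic from $1$ to $w$ reaches $w$ through the interior of a cell $\sigma$, whose hyperbolic metric we denote by $d_\sigma$. Follow the geodesic backward from $w$ until it next meets a proper face $\tau$ of $\sigma$, at a point $z$. Then $d_Y(1,w)=d_Y(1,z)+d_\sigma(z,w)$, and $w\notin\tau$ because $\tau$ is convex.

Let $w'$ be a vertex of $\tau$ nearest to $z$, and put $\delta=d_\sigma(z,w')$. The face $\tau$ is a vertex, an edge or a hexagon. By \eqref{eq:trig}, $\sinh c_3=2\sinh(\ell/2)\leq\sinh\ell$, so $\delta\leq\ell$. We claim that
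\begin{equation}\label{eq:ratio}
d_\sigma(z,w)\geq\tfrac53\delta.
\end{equation}
The lemma follows from this with $v=(w')^{-1}w$, since
\[
d_Y(1,w)-d_Y(1,w')\geq d_\sigma(z,w)-\delta\geq\tfrac14\bigl(d_\sigma(z,w)+\delta\bigr)\geq\tfrac14d_\sigma(w',w).
\]

To prove \eqref{eq:ratio}, assume $\delta>0$. The vertices of $\tau$ form a coset $R$. Take a geodesic edge path $v_0,v_1,\dots,v_k=w$ from $v_0=\pi_R(w)$. It lies in $\sigma$, and none of the walls it crosses cuts $R$. In $\sigma$ these walls are the perpendicular bisectors of the edges of the path. So $\tau$ lies on the $v_0$ side of each bisector, and $d_\sigma(z,v_i)$ increases with $i$.

By \eqref{eq:angles}, the edge $\{v_0,v_1\}$ makes an angle of cosine at most $-10/23$ with each edge of $\tau$ at $v_0$. The unit vector at $v_0$ pointing to $z$ is a nonnegative combination of the unit vectors along those edges, with coefficient sum at least $1$. So it satisfies the same angle bound. Both $d_\sigma(z,v_0)$ and $\ell$ are at least $\delta$, so the law of cosines in nonpositive curvature gives
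\[
d_\sigma(z,w)^2\geq d_\sigma(z,v_1)^2\geq\Bigl(2+\frac{20}{23}\Bigr)\delta^2>\frac{25}9\,\delta^2.\qedhere
\]
\end{proof}

\subsection{Summing over cells}

\begin{lemma}\label{lem:sum}
If $\alpha=22+12\log m$, then $\theta:=\sum_{v\in V}e^{-\alpha\lambda(v)/4}<1$.
\end{lemma}

\begin{proof}
Let $v\in V$ have length $k$, and let $j\in\{1,2,3\}$ be the number of generators it involves. Let $q$ be the distance from $1$ to $v$ in the corresponding \emph{Euclidean} edge, regular polygon or hexagonal tiling with unit sides. By \eqref{eq:trig} and \eqref{eq:horo},
\[
\sinh\bigl(\lambda(v)/2\bigr)=q/\sqrt{22},\qquad\cosh\lambda(v)=1+q^2/11.
\]

We need two lower bounds. First, $q^2\geq1,3,7$ for $j=1,2,3$ respectively. For $j=3$, this is because vertices of the tiling at distance less than $\sqrt7$ share a hexagon. Since $\frac{12}{11}>\cosh\frac13$, $\frac{14}{11}>\cosh\frac23$ and $\frac{18}{11}>\cosh1$, we get $\lambda(v)\geq j/3$.

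Second, $q\geq k/2$. In a polygon, $q=\sin\frac{k\pi}{2n}/\sin\frac\pi{2n}\geq2k/\pi$. In the tiling, the walls form three families of parallel lines, spaced $3/2$ apart and at distance at least $1/2$ from the vertices. So the number of walls of one family separating $1$ from $v$ is at most the displacement normal to that family. The three normal displacements have sum at most $2q$. It follows that $e^{\lambda(v)/2}\geq1+q/\sqrt{22}\geq1+k/10$.

Put $g(x)=(1+x/10)^{-11}$. The two bounds give
\[
e^{-\alpha\lambda(v)/4}=m^{-3\lambda(v)}e^{-11\lambda(v)/2}\leq m^{-j}g(k).
\]
There are $m$ elements with $j=1$, all of length $1$. There are at most $m^2$ elements with $j=2$ of each length $k\geq2$. The $(3,3,3)$ triangle group has $3k$ elements of length $k$, so there are at most $3k\binom m3\leq km^3/2$ elements with $j=3$ of each length $k\geq3$. Since $g$ is convex and $xg(x)$ decreases for $x\geq1$,
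\begin{align*}
\theta&\leq\sum_{k\geq1}g(k)+\frac12\sum_{k\geq3}kg(k)\leq\int_{1/2}^\infty g(x)\,dx+\frac12\int_2^\infty xg(x)\,dx\\
&=1.05^{-10}+\tfrac53\cdot1.2^{-10}<0.62+0.27.\qedhere
\end{align*}
\end{proof}

\subsection{Hausdorff dimension bound}

\begin{thm}\label{thm:upper}
With the metric $e^{-(\xi,\zeta)_1}$, the boundary $\p Y$ has Hausdorff dimension at most $\alpha=22+12\log m$. Hence $\Confdim(Z)\leq\alpha$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:shorten} repeatedly. Each step lowers the distance to $1$ by at least $\ell/4$, so the process ends. It writes any $w\in W$ as $v_1\cdots v_n$, with $v_i\in V$ and $d_Y(1,w)\geq\frac14\sum_i\lambda(v_i)$. By Lemma~\ref{lem:sum},
\[
\sum_{w\in W}e^{-\alpha d_Y(1,w)}\leq\sum_{n\geq0}\theta^n<\infty.
\]

Choose $K$ so that the $2$-skeleton of $Y$ lies within $K$ of $W$. Let $O(w)$ be the set of endpoints of geodesic rays from $1$ that pass within $K$ of $w$. Its diameter is at most a constant times $e^{-d_Y(1,w)}$, so $\sum_w(\diam O(w))^\alpha<\infty$. Therefore the points that lie in infinitely many $O(w)$ form a set of $\alpha$-dimensional Hausdorff measure zero. A ray to any other point eventually stays inside one cusp, where it must be vertical. This accounts for only one point per cusp, so for countably many in all.

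Finally, $\p Y$ is quasisymmetric to $Z$ by Theorem~\ref{thm:model}.
\end{proof}

\begin{thebibliography}{CDSS25}

\bibitem[AB08]{AB} P.~Abramenko and K.~S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[Bou95a]{Bourdon95} M.~Bourdon, Au bord de certains poly\`edres hyperboliques, \emph{Ann. Inst. Fourier} 45 (1995), 119--141.

\bibitem[Bou95b]{BourdonFlot} M.~Bourdon, Structure conforme au bord et flot g\'eod\'esique d'un $\CAT(-1)$-espace, \emph{Enseign. Math.} 41 (1995), 63--102.

\bibitem[BK15]{BK} M.~Bourdon and B.~Kleiner, Some applications of $\ell_p$-cohomology to boundaries of Gromov hyperbolic spaces, \emph{Groups Geom. Dyn.} 9 (2015), 435--478.

\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem[BS07]{BS} S.~Buyalo and V.~Schroeder, \emph{Elements of Asymptotic Geometry}, European Mathematical Society, 2007.

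\bibitem[Cap09]{Caprace} P.-E. Caprace, Buildings with isolated subspaces and relatively hyperbolic Coxeter groups, \emph{Innov. Incidence Geom.} 10 (2009), 15--31.

\bibitem[CDSS25]{CDSS} C.~H. Cashen, P.~Dani, K.~Schreve and E.~Stark, Conformal dimension bounds, Pontryagin sphere boundaries, and algebraic fibering of right-angled Coxeter groups, arXiv:2510.03430.

\bibitem[Dav08]{Davis} M.~W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem[DM19]{DM} C.~Dru\c{t}u and J.~M. Mackay, Random groups, random graphs and eigenvalues of $p$-Laplacians, \emph{Adv. Math.} 341 (2019), 188--254.

\bibitem[FGLS25]{FGLS} E.~Field, R.~Gupta, R.~A. Lyman and E.~Stark, Conformal dimension bounds for certain Coxeter group Bowditch boundaries, arXiv:2504.12404.

\bibitem[GM08]{GM} D.~Groves and J.~F. Manning, Dehn filling in relatively hyperbolic groups, \emph{Israel J. Math.} 168 (2008), 317--429.

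\bibitem[Hru10]{Hruska} G.~C. Hruska, Relative hyperbolicity and relative quasiconvexity for countable groups, \emph{Algebr. Geom. Topol.} 10 (2010), 1807--1856.

\bibitem[Mac16]{Mackay} J.~M. Mackay, Conformal dimension via subcomplexes for small cancellation and random groups, \emph{Math. Ann.} 364 (2016), 937--982.

\bibitem[Mou88]{Moussong} G.~Moussong, \emph{Hyperbolic Coxeter Groups}, Ph.D. thesis, The Ohio State University, 1988.

\bibitem[Pan89]{Pansu} P.~Pansu, Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a courbure n\'egative, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 14 (1989), 177--212.

\bibitem[Sta25]{Stark} E.~Stark, Visual metrics on boundaries of hyperbolic spaces, arXiv:2506.10108.

\end{thebibliography}

\end{document}
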